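# Global rigidity of uniformly quasiconformal partially hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider smooth volume-preserving, dynamically coherent, uniformly quasiconformal partially hyperbolic diffeomorphisms with one-dimensional center on an arbitrary closed manifold. We assume that the lengths of long center arcs are either preserved up to a bounded factor by all iterates, or halved by some iterate. We prove that the center foliation is smooth. If the strong bundles contain no invariant line field then, up to finite covers and iterates, the diffeomorphism is algebraic, a circle extension of a toral automorphism, or the time-one map of a quasiconformal Anosov flow. Examples on a nilmanifold show that the assumption on line fields cannot be removed. We also solve a problem of Butler and Xu on perturbations of an automorphism of $\mathbb T^5$.

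## 1. Introduction

A quasiconformal map in dimension at least two is differentiable almost everywhere, and hyperbolic dynamics can magnify a neighborhood of a point of differentiability until it fills a leaf. Ideas of this kind lie behind the rigidity theorems of Sullivan [Su] and Tukia [Tu] for groups, of Kanai [Kan] for geodesic flows, and of Ghys [Gh] for holomorphic systems. In the work of Sadovskaya [Sa], Kalinin–Sadovskaya [KS1] and Fang [F] they led to a classification of the smooth volume-preserving Anosov systems that are uniformly quasiconformal on both strong bundles. Up to finite covers, the diffeomorphisms are toral automorphisms, and the flows are smoothly orbit equivalent to suspensions of these or to geodesic flows of hyperbolic manifolds. See [Z] for recent progress without an invariant volume.

Butler and Xu [BX] brought partially hyperbolic diffeomorphisms into this theory. They treated two situations in which the topological structure is given in advance: compact center leaves with trivial holonomy, and perturbations of time-one maps of Anosov flows. They suggested that all volume-preserving, dynamically coherent examples with one-dimensional center might be classified in terms of the Anosov ones. As an obstacle they pointed to an automorphism of $\mathbb T^5$ that changes center lengths exponentially. They expected it to have quasiconformal perturbations with non-smooth invariant foliations [BX, Problem 5].

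We carry out this classification under one coarse hypothesis on center lengths, which we call *tameness*. It holds for skew products, discretized Anosov flows, Anosov diffeomorphisms, and diffeomorphisms leaf conjugate to hyperbolic toral automorphisms. Precise definitions are in Section 2.

**Theorem 1.** *Let $f$ be a $C^\infty$ volume-preserving, dynamically coherent, uniformly quasiconformal partially hyperbolic diffeomorphism of a closed manifold, with one-dimensional tame center. Then $\mathcal W^c$ is a $C^\infty$ foliation.*

*Suppose in addition that $f$ has no strong line field. Then $\mathcal W^{cs}$ and $\mathcal W^{cu}$ are $C^\infty$ and, up to a finite cover and an iterate, $f$ is*

1. *algebraic, or*
2. *an isometric extension of a hyperbolic toral automorphism with circle fibers, or*
3. *the time-one map of a $C^\infty$ volume-preserving uniformly quasiconformal Anosov flow.*

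The outcome differs from the expectation in [BX] in two ways. The automorphism of $\mathbb T^5$ turns out to be completely rigid (Corollary 4). Non-smooth foliations do occur, but for systems with an isometric center (Theorem 5). Two questions remain open: we do not know whether tameness is automatic, and we do not list the systems that have a strong line field.

Apart from [BX], the closest earlier results are perturbative or three-dimensional. Smooth center flows were produced near geodesic flows and circle extensions in [AVW, DWX]. Systems with neutral or quasi-isometric center on 3-manifolds were classified topologically in [BZ, EMP, Fe]. The smooth classifications in [CPR, LXZ] are three-dimensional and assume regularity of invariant bundles. Theorem 1 assumes nothing about the manifold or about the regularity of the bundles.

Section 2 states the remaining results. Section 3 gives a criterion for the center-stable foliation to be transversely Euclidean. Sections 4 and 5 treat the two kinds of tame center and are independent of each other. Section 6 completes the proof of Theorem 1, and Section 7 contains the application to $\mathbb T^5$ and the examples.

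## 2. Statement of results

Let $M$ be a closed connected manifold. A diffeomorphism $f$ is *partially hyperbolic* if it preserves a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. It is *dynamically coherent* if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\mathcal W^{cs}$ and $\mathcal W^{cu}$. These intersect in the center foliation $\mathcal W^c$.

The *distortion* of a linear isomorphism $L$ is $\|L\|\,\|L^{-1}\|$. We call $f$ *uniformly quasiconformal* if $k=\dim E^u$ and $l=\dim E^s$ are at least two and the maps $Df^n|_{E^u}$ and $Df^n|_{E^s}$, $n\in\mathbb Z$, have uniformly bounded distortion.

Let $\mathcal Q$ be the class of $C^\infty$ dynamically coherent, uniformly quasiconformal partially hyperbolic diffeomorphisms with $\dim E^c=1$ that preserve a smooth volume $m$. A property holds *virtually* if it holds for a lift of a nonzero iterate of $f$ to a finite cover. A *strong line field* is a continuous line field in $E^u$ or $E^s$ that is invariant under such a lift.

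We call $f$ *algebraic* if it preserves a complete smooth affine connection for which the torsion, the curvature and the splitting are parallel. The affine transformations of the universal cover then form a transitive Lie group $G$ [KN, Ch. VI, §7]. Thus $M=\Gamma\backslash G/H$, and $f$ is induced by an element of $G$ normalizing $\Gamma$. Besides toral automorphisms, the algebraic members of $\mathcal Q$ include products $\psi_t\times A$, where $\psi$ is the geodesic flow of a hyperbolic manifold and $A$ is a toral automorphism that is conformal on its strong bundles with rates $e^{\pm t}$.

A *center arc* is a locally injective path $I$ in a center leaf, and $|I|$ is its length. It may wind several times around a closed leaf. We say that $f$ has

- *bounded center* if there is $L$ such that $|f^nI|\le L$ whenever $|I|\le1$ and $n\in\mathbb Z$;
- *contracted center* if there are $L$ and a nonzero $N\in\mathbb Z$ such that $|f^NI|\le|I|/2$ whenever $|I|\ge L$;
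- *tame center* if it has one of these two properties.

Systems with uniformly compact center foliation and discretized Anosov flows have bounded center (see [Ma]). Anosov diffeomorphisms have contracted center. So do diffeomorphisms leaf conjugate to a hyperbolic toral automorphism, because a leaf conjugacy is a quasi-isometry on center leaves and intertwines the two maps up to a bounded center displacement.

**Theorem 2.** *If $f\in\mathcal Q$ has contracted center, then $f$ is virtually $C^\infty$ conjugate to a hyperbolic toral automorphism with irreducible characteristic polynomial.*

**Theorem 3.** *If $f\in\mathcal Q$ has bounded center, then virtually $E^c$ is spanned by a $C^\infty$ vector field whose flow preserves volume and commutes with $f$.*

Write $\lambda^u_\pm(f)$ and $\lambda^s_\pm(f)$ for the extremal Lyapunov exponents of volume on $E^u$ and $E^s$.

**Corollary 4.** *Let $A\in GL(5,\mathbb Z)$ be hyperbolic with eigenvalues $\mu,\bar\mu,c,\nu,\bar\nu$, where $|\nu|<|c|<|\mu|$ and $\mu^2,\nu^2\notin\mathbb R$. Let $f$ be a $C^\infty$ volume-preserving diffeomorphism of $\mathbb T^5$ that is sufficiently $C^1$-close to $A$. If $\lambda^u_+(f)=\lambda^u_-(f)$ and $\lambda^s_+(f)=\lambda^s_-(f)$, in particular if $f$ is uniformly quasiconformal, then $f$ is $C^\infty$ conjugate to $A$.*

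The matrix in [BX, Problem 5] has characteristic polynomial $x^5-x^4+3x^3-x+1$, which has no purely imaginary root. The moduli of its roots are approximately $1.76$, $0.74$ and $0.66$, the middle one belonging to the real root. (So it is the inverse matrix that expands the center, which makes no difference here.) The problem therefore has an affirmative answer.

The rigidity theorems for toral automorphisms in [GKS, SY, KS4, Wa] assume that the exponents or the periodic data equal those of $A$. Corollary 4 assumes only that the multiplicities of the exponents do.

**Theorem 5.** *There is an automorphism $F\in\mathcal Q$ of a five-dimensional nilmanifold that is a $C^\infty$ limit of diffeomorphisms $f\in\mathcal Q$ with bounded center for which neither $E^{cs}$ nor $E^{cu}$ is $C^2$.*

## 3. Quasiconformality and completeness of the holonomy

From now on $f\in\mathcal Q$. Every statement about $\mathcal W^u$ and $\mathcal W^{cs}$ has a counterpart for $\mathcal W^s$ and $\mathcal W^{cu}$, obtained by inverting $f$. The letter $C$ denotes constants depending only on $f$.

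### 3.1. Standard tools

*Linear holonomies.* The restrictions of $Df$ to $E^u$, $E^s$ and $E^c$ are Hölder cocycles whose iterates have bounded distortion. For each of them, and for $y\in\mathcal W^s_{loc}(x)$, the maps $(Df^n_y)^{-1}Df^n_x$, $n\ge0$, are uniformly Hölder close to the identity and converge to a map $H^s_{xy}$ [KS2, Proposition 4.2]. Here nearby fibers are identified. The relation $H^s_{xy}=(Df^n_y)^{-1}H^s_{f^nx\,f^ny}Df^n_x$ extends $H^s$ to entire leaves, and $H^u$ is defined likewise.

This relation shows that $H^s$ and $H^u$ have uniformly bounded distortion. Letting $n\to\infty$ shows that they preserve every continuous invariant conformal structure. For the same reason they commute with every continuous bundle map that commutes with $Df$ and covers a homeomorphism preserving the strong foliations.

*Charts.* There are $C^\infty$ diffeomorphisms $\Phi_x:E^u_x\to\mathcal W^u(x)$, continuous in $x$, with $\Phi_x(0)=x$, $D_0\Phi_x=\mathrm{Id}$ and $f\Phi_x=\Phi_{fx}Df$ [Sa, Proposition 4.1]. The transition $\Phi_y^{-1}\Phi_x$ is affine with linear part $H^u_{xy}$ [BX, §3.2]. So unstable leaves are affine spaces, on which continuous invariant conformal structures are constant. Put $W^u(x,r)=\Phi_x\{|v|<r\}$. Iterating about $\log^+|v|$ times gives
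$$\big|\log\|H^u_{xy}\|\big|\le C(1+\log^+|v|)\qquad\text{for }y=\Phi_x(v).\tag{3.1}$$
The same bound holds for $H^s$ in the stable charts.

*Journé's lemma* [Jo]. Given two transverse foliations with uniformly smooth leaves, a function that is uniformly smooth along both is smooth, with bounds depending only on the leafwise bounds.

*Quasiconformal maps* [Va, He]. An open embedding of a domain in $\mathbb R^k$, $k\geq2$, is $K$-quasiconformal if its linear dilatation is at most $K$ everywhere. Such a map preserves null sets and has an invertible derivative almost everywhere. If it is defined on a ball, then it is quasisymmetric on the concentric ball of half the radius, with constants depending only on $K$ and $k$. If its derivative is conformal almost everywhere, then it is smooth, and it is a similarity when defined on all of $\mathbb R^k$.

*Recurrence.* If $T$ preserves a finite measure and $N\ge0$ is measurable, then by Poincaré recurrence
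$$N(p)=0\ \text{ for almost every }p\text{ such that }N(T^np)\to0.\tag{3.2}$$

### 3.2. Holonomy along paths

A *$cs$-path* is a path $\gamma:[0,1]\to M$ inside a center-stable leaf. A point $z\in\mathcal W^u(\gamma(0))$ *follows* $\gamma$ if there is a $cs$-path $z(t)=\Phi_{\gamma(t)}(v(t))$ starting at $z$, with $v$ continuous. This path is unique, and we put $h_\gamma(z)=z(1)$.

The map $h_\gamma$ is an open embedding of the open set of points that follow $\gamma$. Its germ at $\gamma(0)$ depends only on the leafwise homotopy class of $\gamma$, and its germ at $z$ is that of the holonomy along $z(t)$. We have $fh_\gamma=h_{f\gamma}f$. By compactness, $W^u(x,1)$ follows every sufficiently short $cs$-path from $x$, uniformly in $x$.

A family $\mathcal P$ of $cs$-paths, closed under reversal, is *equicontinuous* if for every $\varepsilon>0$ there is $r>0$ such that, for all $\gamma\in\mathcal P$, the set $W^u(\gamma(0),r)$ follows $\gamma$ and is mapped into $W^u(\gamma(1),\varepsilon)$. The paths of length at most a given constant form such a family. The next lemma is the argument of [BX, §3.2].

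**Lemma 6.** *If $\mathcal P$ is equicontinuous, there is $K$ such that $h_\gamma$ has linear dilatation at most $K$ at $\gamma(0)$ whenever $f^n\gamma\in\mathcal P$ for all $n\ge0$.*

*Proof.* Work in the charts. A small sphere about the origin is sent by a suitable $Df^n$ into a fixed small shell $\{r_1\le|v|\le r_2\}$. By equicontinuity along $f^n\gamma$ and its reverse, $h_{f^n\gamma}$ sends this shell into another fixed shell. Finally $Df^{-n}$ has bounded distortion. ∎

### 3.3. Transverse Euclidean structures

**Proposition 7.** *Each of the following statements implies the next.*

(a) *All maps $h_\gamma$ are $K$-quasiconformal for a single $K$, and the leaves of $\mathcal W^{cs}$ have polynomial growth.*

(b) *The family of all $cs$-paths is equicontinuous.*

(c) *There is a continuous map $P^u:\widetilde M\to\mathbb R^k$ whose fibers are the lifted center-stable leaves and whose restriction to each unstable leaf is an affine bijection. It is equivariant under a homomorphism $\rho^u:\pi_1(M)\to\mathrm{Isom}(\mathbb R^k)$, and $P^u\tilde f=g_uP^u$ for a similarity $g_u$ of ratio $a>1$, where $\tilde f$ is a lift of $f$.*

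*Proof.* Assume (a). A foliation of a compact manifold with a leaf of subexponential growth has a nonzero holonomy-invariant transverse measure [Pl]. The cone of such measures has a compact convex base. The Schauder–Tychonoff theorem therefore gives one, viewed as a family $\mu$ of measures on unstable leaves, with $\mu(fS)=\kappa\mu(S)$ for a constant $\kappa$.

Its support $\Lambda$ is closed, invariant and saturated by $\mathcal W^{cs}$. Points near $\Lambda$ are thus backward asymptotic to $\Lambda$. Since recurrent points are dense, $\Lambda$ is open, so $\Lambda=M$. Hence $\mu(W^u(x,1))$ is bounded above and below. Large iterates of a unit ball contain many disjoint unit balls, so $\kappa>1$. Iterating to unit scale gives $p,q>0$ with
$$C^{-1}r^q\le\mu(W^u(x,r))\le Cr^p\qquad(r\le1).$$

Suppose that $r$ is small and that all of $W^u(x,r)$ follows $\gamma$. We claim that its image lies in $W^u(\gamma(1),Cr^{p/q})$. Given $|v|<r$, put $v_j=(1-2^{-j})v$. The ball of radius $2^{-j}r$ about $v_j$ lies in the domain, and its concentric half $S_j$ contains $v_{j+1}$. By quasisymmetry, in the chart centered at $z_j=h_\gamma\Phi_x(v_j)$, the image of $S_j$ contains a ball about the origin of radius comparable to its diameter. This image has measure at most $C(2^{-j}r)^p$. The unstable distance from $z_j$ to $z_{j+1}$ is therefore at most $C(2^{-j}r)^{p/q}$. Summing over $j$ proves the claim.

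Fix $r$ with $Cr^{p/q}\le1$. If $W^u(x,r)$ follows an initial part of a path, its image lies in a unit ball, so it follows the path for a definite additional distance. It therefore follows every path, and the claim gives (b).

Now assume (b). The identity $h_\gamma=f^nh_{f^{-n}\gamma}f^{-n}$ shows that entire unstable leaves follow every $cs$-path. Consequently $(z,\gamma)\mapsto h_\gamma(z)$ is a covering of $M$ by the product of $\mathcal W^u(x)$ with the universal cover of $\mathcal W^{cs}(x)$ (compare [BH]). So $\widetilde M$ is this product. Let $P^u$ be the projection to the first factor $Y\cong\mathbb R^k$.

By Lemma 6, $\pi_1(M)$ and $\tilde f$ generate a countable uniformly quasiconformal group of homeomorphisms of $Y$. Such a group preserves a bounded measurable conformal structure [Su, Tu]. Pull it back to the unstable leaves, and let $N(x)$ be its mean oscillation on the unit ball of the chart $\Phi_x$. At a leafwise Lebesgue point $N(f^nx)\to0$, so $N=0$ almost everywhere by (3.2). By invariance the structure is essentially constant on almost every entire leaf.

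Identify $Y$ with one such leaf. The group then acts by similarities. Also $P^u$ is affine on almost every unstable leaf, hence on all of them by continuity. If a deck transformation acted with ratio different from $1$, it would fix a point of $Y$. Its powers would then be holonomies along loops at that point with unbounded derivative, contrary to (b). So $\pi_1(M)$ acts by isometries. The Euclidean metric now pulls back to a continuous metric on $E^u$ over $M$, and hence $a>1$. ∎

## 4. Linearity of systems with contracted center

This section proves Theorem 2. The difficulty is that $f^{-1}$ stretches center arcs, so Lemma 6 does not apply directly to center-unstable holonomy. We first use the other side to identify the topology. Passing from a global product structure to polynomial growth follows the pattern of [BM].

Replace $f$ by $f^N$. There is then $R$ such that $|f^nI|\le\max(2^{-n}|I|,R)$ for all center arcs and all $n\ge0$. There is no closed center leaf: by applying this bound to arcs winding many times, its iterates would have lengths tending to zero.

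### 4.1. The fundamental group

**Lemma 8.** *Given $r,\varepsilon>0$, for all large $n$ the image under $f^n$ of any $cs$-path of length at most $r$ is leafwise homotopic to a center arc of length at most $R$ followed by a stable path of length at most $\varepsilon$.*

*Proof.* The path is homotopic to a concatenation of at most $J(r)$ short center and stable paths. After many iterations the center pieces have length at most $R$ and the stable pieces are as short as we wish. Sliding along stable holonomy, we merge the center pieces into one arc of length at most $JR+1$, followed by a very short stable path. Further iteration reduces this arc to length at most $R$. ∎

By subdividing paths and passing to a further iterate, we obtain in $\widetilde M$
$$d_{cs}(\tilde f^nx,\tilde f^ny)\le2^{-n}d_{cs}(x,y)+C,\tag{4.1}$$
where $d_{cs}$ is the leafwise distance. A center-stable ball of radius $r$ thus has bounded diameter after about $\log_2r$ iterations, so it is covered by polynomially many unit balls. By Lemmas 6 and 8 all maps $h_\gamma$ are uniformly quasiconformal. Proposition 7 now provides $P^u$, $\rho^u$ and $g_u$. We choose the origin so that $g_u$ is linear.

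For $v\in\mathbb R^k$ let $T^u_v$ move each point of $\widetilde M$ within its unstable leaf so that $P^uT^u_v=P^u+v$. It permutes center-stable leaves and, by coherence, center leaves. We have
$$d_{cs}(T^u_vx,T^u_vy)\le C(1+|v|)^C\,(1+d_{cs}(x,y)).\tag{4.2}$$
For $|v|\le1$ this follows from compactness. The general case follows from $T^u_v=\tilde f^n\,T^u_{g_u^{-n}v}\,\tilde f^{-n}$ with $n$ of order $\log|v|$.

Suppose that $x$ is joined to $y$ by a path of length $r$ on which $|P^u-P^u(x)|\le s$. Break it into short unstable and center-stable steps and apply (4.2) to each. This gives
$$d_{cs}\big(x,\;T^u_{P^u(x)-P^u(y)}y\big)\le C(1+s)^C(1+r).\tag{4.3}$$

**Lemma 9.** *Virtually, $\pi_1(M)\cong\mathbb Z^d$ and $\rho^u$ embeds it in the translation group of $\mathbb R^k$.*

*Proof.* Fix $o\in\widetilde M$ and let $r\ge2$. By (4.3), the ball of radius $r$ about $o$ lies in the union of the images of a center-stable ball of radius $r^C$ under the maps $T^u_v$, $|v|\le Cr$. Round $v$ to the integer lattice and use (4.2). The union is then within bounded distance of polynomially many center-stable balls of polynomial radius. So $\pi_1(M)$ has polynomial growth, and by Gromov's theorem [Gr] we may assume it is torsion-free nilpotent.

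The kernel of $\rho^u$ preserves $\mathcal W^{cs}(o)$. By (4.1), any finite part of its orbit of $o$ is sent by some $\tilde f^n$ to a subset of a deck orbit of uniformly bounded diameter. The kernel is therefore finite, hence trivial.

The linear parts form a nilpotent subgroup of $O(k)$, so they commute after passing to finite index. Suppose that $\sigma$ has linear part $O\ne\mathrm{Id}$. The group acts on $\mathbb R^k/\ker(O-\mathrm{Id})$, where $\sigma$ has a unique fixed point. Since $\langle\sigma\rangle$ is subnormal, the whole group fixes that point. This contradicts cocompactness. ∎

### 4.2. The linear model

Let $A\in GL(d,\mathbb Z)$ be induced by $\tilde f$. Extend $\rho^u$ to a linear surjection $\mathbb R^d\to\mathbb R^k$ with kernel $V^{cs}$. Then $\rho^uA=g_u\rho^u$.

We check that $A$ contracts $V^{cs}$. Take $v\in V^{cs}$ with $|v|\ge1$, and a lattice point $\sigma$ nearest to $v$. There is a path of length at most $C|v|$ from $o$ to $\sigma o$ on which $P^u$ is uniformly bounded. By (4.3) and (4.1), $|A^nv|\le C2^{-n}|v|+C_n$ with $C_n$ independent of $v$. Letting $|v|\to\infty$ proves the assertion.

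Thus $A$ is hyperbolic, with stable space $V^{cs}$ and a $k$-dimensional unstable space $V^u$. As for any hyperbolic automorphism, $V^u+\mathbb Z^d$ is dense in $\mathbb R^d$. Franks's construction [Fr] gives a continuous $\mathbb Z^d$-equivariant map $\Pi:\widetilde M\to\mathbb R^d$ with $\Pi\tilde f=A\Pi$.

The function $\rho^u\Pi-P^u$ is bounded and is multiplied by $g_u$ under $\tilde f$, so it vanishes. Hence center-stable leaves are the preimages of the translates of $V^{cs}$. Points of an unstable leaf are backward asymptotic, so $\Pi$ intertwines the maps $T^u_v$ with the translations by $V^u$. Its image is closed and invariant under $V^u+\mathbb Z^d$, so $\Pi$ is onto.

**Lemma 10.** *Points with the same image under $\Pi$ are joined by a center arc of length at most $R$. There is an $A$-invariant subspace $V^c\subset V^{cs}$ such that the center leaves are the preimages of its translates.*

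*Proof.* If $\Pi(x)=\Pi(y)$, then $\tilde f^{-n}x$ and $\tilde f^{-n}y$ lie in one center-stable leaf at bounded distance in $\widetilde M$. By (4.3) their leafwise distance is bounded. Apply Lemma 8 and let $n\to\infty$ to get the first assertion.

The images of the center leaves therefore partition $\mathbb R^d$, and this partition is invariant under $V^u+\mathbb Z^d$. By the first assertion and compactness, there is $\varepsilon>0$ such that every center arc $I$ with $\operatorname{diam}\Pi(I)<\varepsilon$ has length less than $R+1$.

Take such an arc, and let $t_j\in V^u+\mathbb Z^d$ converge to $t\in\mathbb R^d$. The sets $\Pi(I)+t_j$ are images of center arcs, which again have length less than $R+1$. A subsequence of these arcs converges, so $\Pi(I)+t$ lies in one element of the partition.

The partition is thus invariant under all translations. It consists of the cosets of a path-connected subgroup of $\mathbb R^d$, and such a subgroup is a linear subspace [Ya]. ∎

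**Lemma 11.** *The family of all center-unstable paths is equicontinuous.*

*Proof.* Let $q$ be the composition of $\Pi$ with the projection to $\mathbb R^d/(V^u\oplus V^c)$. It is constant on center-unstable leaves.

It is also injective on stable leaves. Otherwise, by Lemma 10, two distinct points of a stable leaf would be joined by a center arc. The forward iterates of this arc have bounded length, and their endpoints approach each other within stable leaves. By transversality their lengths are also bounded below. They would accumulate on a closed center leaf, which is impossible.

By compactness, for each $\varepsilon>0$ the quantity $|q(x)-q(y)|$ is bounded below on pairs at stable distance exactly $\varepsilon$. It is uniformly small on pairs at small stable distance, and it does not change while $y$ follows a center-unstable path from $x$. A sufficiently close pair therefore never reaches distance $\varepsilon$. ∎

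Proposition 7, applied to $f^{-1}$, now gives $P^s:\widetilde M\to\mathbb R^l$, a homomorphism $\rho^s$, and a linear similarity $g_s$ of ratio $\theta<1$ with $P^s\tilde f=g_sP^s$. Define $T^s_w$ as before.

The Euclidean metrics on $E^u$ and $E^s$, together with $m$, determine a continuous metric on $E^c$. The map $Df$ multiplies it by the constant $c=a^{-k}\theta^{-l}$. Domination and the contraction of long arcs give $\theta<c<1$.

So $f$ is Anosov. Applying Lemma 10 to backward iterates shows that $\Pi$ is injective, hence a homeomorphism. It follows that $d=\dim M$, and that $V^c$, a continuous bijective image of $\mathbb R$, is a line.

The argument of Lemma 9 shows that $\rho^s$ acts by translations, and as before $\rho^s\Pi=P^s$. Hence $A$ has $k$ eigenvalues of modulus $a$, $l$ of modulus $\theta$, and the simple eigenvalue $\pm c$ on $V^c$. Squaring $f$, we assume that the sign is positive. Let $V^s$ be the invariant complement of $V^c$ in $V^{cs}$.

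**Lemma 12.** *The characteristic polynomial of $A$ is irreducible over $\mathbb Q$. In particular $V^c$ and $V^s$ have dense images in $\mathbb T^d$.*

*Proof.* It suffices to show that every irreducible factor vanishes at the simple root $c$. Otherwise some factor has roots of moduli $a$ and $\theta$ only, with product $\pm1$. Then $\log\theta/\log a$ is rational, and so is $\log c/\log a$. Thus $(\theta^2)^i=(c^2)^j$ for integers $j>i>0$.

Since $c$ is an algebraic unit, some Galois automorphism $\sigma$ has $|\sigma(c)|>1$, that is, $|\sigma(c)|=a$. Then $|\sigma(\theta^2)|=a^{2j/i}>a^2$. But $\theta^2$ is the product of an eigenvalue and its complex conjugate, so $\sigma(\theta^2)$ is a product of two eigenvalues. This is a contradiction. ∎

### 4.3. Smoothness of the conjugacy

**Lemma 13.** *$\Pi$ is a $C^\infty$ diffeomorphism.*

*Proof.* Let $\varphi_t$ be the flow along center leaves with unit speed for the metric above. Strong holonomies between one-dimensional center leaves are $C^1$, with derivative uniformly near $1$ for nearby leaves [PSW]. Conjugation by $f$ does not change this derivative, so it equals $1$. Hence $\varphi_t$ commutes with $T^u_v$ and $T^s_w$.

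Let $\eta$ be the $V^c$-component of $\Pi$. The function $\eta\varphi_t-\eta$ on $M$ is constant on the dense unstable leaves, so it is constant. Thus $\Pi$ conjugates $\varphi_t$ to a linear flow, which is minimal by Lemma 12. The function $\eta T^s_w-\eta$ is invariant under this flow, so it too is a constant, linear in $w$. It intertwines $g_s$ with multiplication by $c$, and therefore vanishes.

Consequently $\Pi^{-1}$ maps translates of $V^u$ and $V^s$ affinely onto unstable and stable leaves. It remains to prove that $t\mapsto\varphi_tx$ is uniformly smooth. Journé's lemma will then show that $\Pi^{-1}$ is smooth, and its derivative is clearly invertible.

Identify $E^{cs}_x$ with $\mathbb R\times\mathbb R^l$ by means of $\varphi$ and $P^s$. Since the rates $c$ and $\theta$ are constant, the normal form theorem applies ([GK, KS3]; see [Kal, Theorem 4.6]). It gives $C^\infty$ diffeomorphisms $\Theta_x:\mathbb R\times\mathbb R^l\to\mathcal W^{cs}(x)$, continuous in $x$, with $\Theta_x(0)=x$ and $D_0\Theta_x=\mathrm{Id}$. In these charts stable leaves are the sets $t=\text{const}$, and both $f$ and the transitions $\Theta_y^{-1}\Theta_x$ have the form
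$$(t,w)\mapsto(\alpha t+\alpha',\,Lw+Q(t)).$$
Here $L$ is linear and $Q$ belongs to the space $\mathcal R$ of polynomials of degree at most $\log\theta/\log c$.

Write $\Theta_x(t,w)=\varphi_{t'}T^s_{w'}x$. The derivatives $\partial t'/\partial t$ and $\partial w'/\partial w$ are continuous in $(x,t,w)$ and equal the identity at the origin. Applying $f$ conjugates them by a similarity, and iteration brings $(t,w)$ to the origin. So both are the identity everywhere, and
$$\Theta_x(t,w)=\varphi_t\,T^s_{w-\xi_x(t)}\,x$$
for a function $\xi_x(t)$ that is continuous in both variables.

For $y=\varphi_{t_0}T^s_{w_0}x$, the form of the transitions gives $\xi_y-\xi_x(\cdot+t_0)\in\mathcal R$. Taking $t_0=0$, the class of $\xi_x$ modulo $\mathcal R$ is constant on the dense stable leaves, so it does not depend on $x$. Hence $\xi_x(\cdot+t_0)-\xi_x\in\mathcal R$ for all $t_0$. A distributional derivative of $\xi_x$ of fixed order is then translation invariant, so $\xi_x$ is a polynomial of bounded degree. Thus $\varphi_tx=\Theta_x(t,\xi_x(t))$ is uniformly smooth in $t$. ∎

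This proves Theorem 2.

## 5. Regularity of a bounded center

This section proves Theorem 3. We may assume that $E^c$ has an invariant orientation.

By Lemma 6, the local center-stable and center-unstable holonomies are uniformly quasiconformal, so they preserve null sets. As shown in [BX, §3.3], it follows that $m$ is locally equivalent to the product of the Lebesgue measures on $\mathcal W^u$ and $\mathcal W^{cs}$. It also follows that Lebesgue measure on a center-unstable plaque is equivalent to the product of those on $\mathcal W^u$ and $\mathcal W^c$. The same holds with $s$ and $u$ exchanged. In particular the conditional measures of $m$ on center plaques are equivalent to arc length.

### 5.1. Linearity of the center holonomy

**Lemma 14.** *Holonomy along a center arc is linear near the origin in the unstable charts, and in the stable charts.*

*Proof.* Let $(x,t)\in M\times\mathbb R$ stand for the center arc of signed length $t$ from $x$, and let $F$ be the action of $f$ on arcs. The conditional measures along the leaf through $x$ patch together to a Radon measure $m_x$ on $\mathbb R$, defined up to scale and equivariant up to scale [AVW, §3]. The set
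$$\mathcal K=\bigcup_{n\in\mathbb Z}F^n(M\times[-1,1])$$
is invariant and lies in $M\times[-L,L]$. Normalize $m_x$ to give mass one to the fiber of $\mathcal K$. Then $dm_x(t)\,dm(x)$ is a finite $F$-invariant measure on $\mathcal K$, equivalent to Lebesgue measure.

Let $h_{x,t}$ be the holonomy along $(x,t)$, written in unstable charts on a fixed small ball. Let $N(x,t)$ be its uniform distance from the space of linear maps. This is a continuous function.

By Fubini's theorem in center-unstable plaques, $h_{x,t}$ has an invertible derivative at $0$ for almost every short arc. For such an arc, with endpoint $y$, we have $h_{F^n(x,t)}=Df^n_y\circ h_{x,t}\circ(Df^n_x)^{-1}$. These maps are uniformly bounded, so $\|Df^n_y|_{E^u}\|/\|Df^n_x|_{E^u}\|$ is bounded in $n$. Differentiability then gives $N(F^n(x,t))\to0$. By (3.2) and continuity, $N$ vanishes on all short arcs. Longer arcs are concatenations of short ones. ∎

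Let $H^c(x,t)$ be the resulting linear maps on $E^u$ and $E^s$. Extend them to $E^c$ so that orientation and total volume are preserved. Then $H^c$ is continuous and
$$Df^n\circ H^c(x,t)=H^c(F^n(x,t))\circ Df^n.\tag{5.1}$$

### 5.2. The center flow

**Lemma 15.** *$Df$ preserves continuous conformal structures on $E^u$ and $E^s$, and a continuous vector field $X$ spanning $E^c$.*

*Proof.* By (5.1), $\|Df^n|_{E^c}\|$ varies by a uniformly bounded factor along an arc of length $2L$. The iterates of such an arc have length bounded above and below. Hence $\|Df^n|_{E^c}\|$ is uniformly bounded for $n\in\mathbb Z$.

Let $T$ be the operator that pulls back quadratic forms on one of the three bundles by $Df$. On $E^u$ and $E^s$ we first rescale $Df$ to have Jacobian one. The powers $T^n$, $n\in\mathbb Z$, are uniformly bounded on $L^2(m)$. Let $Q$ be the Riemannian metric. By the mean ergodic theorem, the forward and backward averages of $T^nQ$ converge in $L^2$ to the same invariant form $Q_\infty$, which is uniformly positive definite.

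The forms $T^nQ$, $n\ge0$, are equicontinuous along stable leaves by §3.1. They are equicontinuous along center leaves by (5.1), since the maps $f^n$ are uniformly Lipschitz there. The forms $T^{-n}Q$ are equicontinuous along unstable leaves. So, on a set of full measure, $Q_\infty$ is uniformly continuous along both $\mathcal W^{cs}$ and $\mathcal W^u$. By the local product structure of $m$, it agrees almost everywhere with a continuous form. ∎

Let $\varphi_t$ be the flow of $X$ along center leaves. It commutes with $f$. Two distinct nearby points of a center leaf keep their center distance under iteration, while $\varphi_t$ sends asymptotic pairs to asymptotic pairs. Hence $\varphi_t$ preserves $\mathcal W^s$ and $\mathcal W^u$. By Lemma 14 it is affine on their leaves.

**Lemma 16.** *$X$ is $C^\infty$.*

*Proof.* As $Df$ is isometric on $E^c$, the leaves of $\mathcal W^c$, $\mathcal W^{cs}$ and $\mathcal W^{cu}$ are uniformly $C^\infty$ [HPS, PSW].

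In a center-unstable plaque, project along center leaves onto an unstable plaque. This projection is constant on center leaves and affine on unstable leaves. By Journé's lemma it is a uniformly smooth submersion, so its kernel $E^c$ is uniformly smooth along $\mathcal W^{cu}$. The same holds along $\mathcal W^{cs}$, and a second application shows that $E^c$ is a smooth bundle.

The function $\log\|X\|$ is now a continuous solution of a cohomological equation with smooth data. It is therefore uniformly smooth along $\mathcal W^s$ and $\mathcal W^u$ [LMM].

Along center leaves, declare a section of $E^c$ parallel if its divergence vanishes. This defines a smooth $f$-invariant leafwise connection. Since $Df^n|_{E^c}$ is bounded, the forms $T^nQ$ on $E^c$ have uniformly bounded covariant derivatives of every order. So do their averages, and hence so does $Q_\infty$, first on almost every plaque and then on all plaques by continuity. Two more applications of Journé's lemma finish the proof. ∎

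For $y\in\mathcal W^s_{loc}(x)$, let $h_{xy}:\mathcal W^u_{loc}(x)\to\mathcal W^u(y)$ be the local center-stable holonomy. Define a small continuous function $\delta=\delta_{xy}$ by
$$h_{xy}(z)\in\mathcal W^s_{loc}(\varphi_{\delta(z)}z).$$
Note that $\delta(x)=0$. Recall that $f$ is *accessible* if any two points are joined by a concatenation of stable and unstable paths.

**Lemma 17.** *Either $f$ is accessible, or all $\delta_{xy}$ vanish. If they all vanish at some uniform scale, then $E^s\oplus E^u$ is the kernel of a smooth closed $1$-form $\alpha$ with $\alpha(X)=1$, and $f$ is not accessible.*

*Proof.* The times $t$ for which $\varphi_tx$ is accessible from $x$ form a subgroup of $\mathbb R$. It does not depend on $x$, because $\varphi$ preserves the strong foliations. It contains all values of the functions $\delta_{xy}$. If one of these is nonzero, the subgroup contains an interval, and $f$ is accessible.

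If they vanish, the flow time from the plaque $\mathcal W^s_{loc}(\mathcal W^u_{loc}(x))$ is constant on stable and unstable plaques. It is smooth by Journé's lemma, and its differential is $\alpha$. ∎

*Proof of Theorem 3.* The function $\operatorname{div}X$ is continuous and $f$-invariant, so it is constant on strong leaves. If $f$ is accessible, or if the leaves of $\ker\alpha$ are dense, it is constant and hence zero.

Otherwise the leaves of $\ker\alpha$ are the fibers of a map to a circle, on which $f$ induces a rotation preserving the image $\varrho(t)\,dt$ of $m$. Replace $X$ by the invariant field $X/\varrho$. Its divergence is constant on each fiber and has zero fiber averages, so it vanishes. ∎

## 6. Proof of Theorem 1

We keep the setting of Section 5, with $\varphi_t$ volume-preserving. The flow is affine on strong leaves, but it need not be conformal there. This is what distinguishes cases (2) and (3) of Theorem 1 from the other accessible systems.

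### 6.1. Higher regularity of foliations

The next lemma adapts [BX, §5.1].

**Lemma 18.** *The map $h=h_{xy}$ is $C^1$, with $D_zh=H^s_{z'h(z)}\circ D\varphi_{\delta(z)}|_{E^u_z}$, where $z'=\varphi_{\delta(z)}z$.*

*Proof.* Near $z$, the map $h$ is the composition of the fixed map $\varphi_{\delta(z)}$ with $h_{z'h(z)}$. So it suffices to treat $z=x$. In the charts, $h_{f^nx\,f^ny}-H^s_{f^nx\,f^ny}$ tends to zero uniformly on the unit ball. Given a small $v$, choose $n$ with $C^{-1}\le|Df^nv|\le1$. Then $\|(Df^n_y|_{E^u})^{-1}\|\le C|v|$, and equivariance gives $h(v)-H^s_{xy}v=o(|v|)$. ∎

If the maps $h_{xy}$ are uniformly smooth, then $\mathcal W^{cs}$ is a smooth foliation. Indeed, the local projection along it is then uniformly smooth along $\mathcal W^u$, and Journé's lemma applies. This is the case when the $h_{xy}$ are conformal, or are products of conformal maps in dimensions at least two.

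**Lemma 19.** *If $\mathcal W^{cs}$ is smooth, then $TM/E^{cs}\cong E^u$ carries a smooth $f$-invariant conformal structure.*

*Proof.* Represent a continuous invariant structure by forms of determinant one with respect to a smooth density. Average their normalized pullbacks by $\varphi_t$ against a bump function of $t$. The result is $f$-invariant and uniformly smooth along center leaves. It is constant in unstable charts. Along stable leaves it is invariant under $H^s$, which by Lemma 18 is the linear holonomy of the smooth foliation $\mathcal W^{cs}$. Now apply Journé's lemma twice. ∎

### 6.2. Conformal center flows

**Proposition 20.** *Suppose that $f$ is accessible, and that $f$ and $\varphi$ preserve common continuous conformal structures on $E^u$ and $E^s$. Then $f$ virtually satisfies (2) or (3) of Theorem 1.*

*Proof.* For $g=f^n\varphi_t$, let $b_g$ be the logarithm of the conformal factor of $Dg$ on $E^u$. Since $g$ preserves $m$ and $X$, the corresponding function on $E^s$ is $-(k/l)b_g+O(1)$. We claim that
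$$1+|b_g(y)|\le C(1+|b_g(x)|)\qquad\text{for all }x,y\in M\text{ and all }g.\tag{6.1}$$

If $y=\Phi_x(v)$ with $|v|\le1$, then $gy=\Phi_{gx}(Dg\,v)$ and $Dg_yH^u_{xy}=H^u_{gx\,gy}Dg_x$. So (6.1) follows from (3.1). The same argument works for $y$ in a unit stable ball about $x$. If $y=\varphi_rx$ with $|r|\le1$, then $b_g(y)-b_g(x)$ is bounded. Any two points are joined by a bounded number of such moves, which proves the claim.

The function $\chi(n,t)=\int b_g\,dm$, with $m$ normalized, is a continuous homomorphism $\mathbb Z\times\mathbb R\to\mathbb R$. Its kernel is not compact. For $g$ in the kernel, $b_g$ vanishes somewhere, so by (6.1) these maps are uniformly bi-Lipschitz. Hence there are arbitrarily large $(n,t)$ for which $g$ is arbitrarily $C^0$-close to the identity.

For such $g$, the $f$-orbits of $x$ and $gx$ stay close for all time. Join $x$ to $gx$ by a center, a stable and an unstable move. Forward iteration shows that the last move is trivial, and backward iteration shows that the second is. So $gx=\varphi_{r(x)}x$ with $r$ small, continuous and $f$-invariant, hence constant. We conclude that $f^n=\varphi_t$ for some $(n,t)\ne(0,0)$. If $n\ne0$, then $\varphi$ is an Anosov flow and we have (3).

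If $n=0$, then $\varphi$ is periodic, so center-stable leaves have polynomial growth, as stable leaves do. By Lemma 18 all center-stable holonomies are conformal. Proposition 7 therefore applies to $f$, and likewise to $f^{-1}$.

The map $(P^u,P^s):\widetilde M\to\mathbb R^{k+l}$ is a smooth submersion by Journé's lemma, and its fibers are the center leaves. It is equivariant under a cocompact group of isometries. The orbits of this group are discrete, because the center leaves of $M$ are compact. By Bieberbach's theorem, a finite cover of $M$ fibers over a torus with the center leaves as fibers. There $f$ covers a hyperbolic automorphism and preserves $X$, which gives (2). ∎

### 6.3. Non-conformal center flows

**Lemma 21.** *Suppose that $f$ is accessible. There are a continuous $f$-invariant conformal structure $\tau$ on $E^u$ and a continuous endomorphism $B$ of $E^u$ with constant real spectrum, commuting with $Df$ and $D\varphi_t$, such that $D\varphi_t\,e^{-tB}$ preserves $\tau$.*

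*Proof.* Start with the structure $\tau$ of Lemma 15. Let $\mathcal A$ be the algebra of continuous endomorphisms of $E^u$ that commute with $Df$. They commute with $H^s$ and $H^u$, so each has constant spectrum and is determined by its value at one point. Since $\mathcal A$ is closed under the $\tau$-adjoint, it is a finite-dimensional semisimple algebra.

Its derivations are therefore inner. So there is $B\in\mathcal A$ such that $U_t=D\varphi_t\,e^{-tB}$ commutes with $\mathcal A$. Normalized to have determinant one, the maps $U_t^*U_t$ form a one-parameter group $e^{2tZ}$ of positive central elements of $\mathcal A$. After replacing $B$ by $B+Z$, the maps $U_t$ are conformal.

By the real Jordan decomposition, $B=B_e+B'$, where $B_e$ is semisimple with imaginary spectrum, $B'$ has real spectrum, and both are polynomials in $B$. Average $\tau$ over the compact closure of $\{e^{tB_e}\}$. The new structure differs from $\tau$ by an element of $\mathcal A$, so it is still preserved by $Df$ and $U_t$. It satisfies the lemma together with $B'$. ∎

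**Proposition 22.** *Suppose that $f$ is accessible and has no strong line field. Then $\mathcal W^{cs}$ and $\mathcal W^{cu}$ are smooth. Moreover, either Proposition 20 applies, or $E^u$ and $E^s$ are smooth.*

*Proof.* Write $h=h_{xy}$ in the charts and identify $E^u_y$ with $E^u_x$ by $H^s_{xy}$. By Lemmas 18 and 21,
$$Dh(v)=O(v)\,e^{\delta(v)B},\tag{6.2}$$
where $O(v)$ is conformal and commutes with $B$. By Lemma 17, there is no scale at which all the functions $\delta_{xy}$ vanish.

*Step 1: $B$ is diagonalizable.* Otherwise $N=B-\beta$ is nonzero on the generalized eigenspace $V$ of some eigenvalue $\beta$. Divide $E^u_x$ by the other generalized eigenspaces and by $N^2V$. In the quotient let $W=(\ker N)^\perp$, and divide once more by the orthogonal complement of $NW$ in $\ker N$. What remains is $W\oplus NW\cong W\oplus W$.

All these spaces are defined in terms of $B$ and $\tau$. They are therefore preserved by $O(v)$, and $W$ determines a continuous invariant subbundle of $E^u$. So $\dim W\ge2$. By (6.2), $h$ descends to a $C^1$ map $(p,q)\mapsto(h_0(p),h_1(p,q))$, where $h_0$ is conformal and
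$$\partial_qh_1=Dh_0,\qquad\partial_ph_1=\delta\,Dh_0.$$

Thus $h_0$ is smooth and $h_1=Dh_0(p)q+e(p)$ with $e$ of class $C^1$. The second equation shows that $D^2h_0(q,\cdot)$ is a scalar multiple of $Dh_0$ for each $q$. As $D^2h_0$ is symmetric and $\dim W\ge2$, it vanishes. Hence $h_0$ is linear, $\delta$ depends only on $p$, and $h_0^{-1}e$ has derivative $\delta(p)\,\mathrm{Id}$. In dimension at least two this forces $\delta$ to be constant, hence zero. This holds for all $x$ and $y$, a contradiction.

*Step 2: $h$ is a product.* Let $E_1,\dots,E_p$ be the eigenbundles of $B$, with eigenvalues $\beta_i$ and dimensions $k_i\ge2$. By (6.2), $h(v)=(h_1(v_1),\dots,h_p(v_p))$ with each $h_i$ conformal. So $\mathcal W^{cs}$ is smooth, and by symmetry so is $\mathcal W^{cu}$. Also
$$(\beta_i-\beta_j)\,\delta(v)=\log\|Dh_i(v_i)\|-\log\|Dh_j(v_j)\|.$$
If $p\ge3$, this makes $\delta$ independent of every $v_i$, which is impossible. If $p=1$, then $\varphi$ is conformal on $E^u$. If $p=2$, then
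$$\delta(v_1,v_2)=\delta(v_1,0)+\delta(0,v_2).\tag{6.3}$$

*Step 3: if $p=2$, then $\varphi$ is not conformal on $E^s$.* Suppose that it is. Let $\chi_1,\chi_2,\chi_s$ be the mean logarithmic conformal factors of $f^n\varphi_t$ on $E_1,E_2,E^s$, as linear functions of $(n,t)$. The first two are linearly independent, and $k_1\chi_1+k_2\chi_2+l\chi_s=0$. So some $g=f^n\varphi_t$ has $\chi_1<0$ and $\chi_s<0$.

The Lyapunov exponents of $g$ are $f$-invariant functions, and $f$ is ergodic [BW]. Hence the set $G$ of points where $g$ has negative forward exponents on $E_1$ and $E^s$ has full measure. Since $g$ is linear in the charts, for $x\in G$ all points of $\Phi_x(E_1)$ and of $\mathcal W^s(x)$ are forward $g$-asymptotic to $x$. They therefore lie in $G$ as well.

Take $x\in G$, $y\in\mathcal W^s_{loc}(x)$ and $z\in\Phi_x(E_1)$ near $x$. Then $h(z)\in\Phi_y(E_1)$, so consecutive points in the list $z,\ x,\ y,\ h(z),\ \varphi_{\delta(z)}z$ are $g$-asymptotic. As $g$ commutes with $\varphi$, this forces $\delta(z)=0$. By density, $\delta(v_1,0)=0$ for all $x$ and $y$. The same argument gives $\delta(0,v_2)=0$, so $\delta=0$ by (6.3), a contradiction.

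*Step 4.* By symmetry, either Proposition 20 applies, or $p=2$ on both sides. In the second case let $\tau$ be the smooth structure of Lemma 19. Differentiate it along $E^{cs}$, using the linear holonomy of $\mathcal W^{cs}$. This gives a smooth $f$-invariant tensor on $E^{cs}$ that vanishes on $E^s$. Its norm on $X$ is a continuous invariant function, hence constant. The constant is nonzero, because $D\varphi_t|_{E^u}$ has unbounded distortion. So $E^s$ is the kernel of this tensor and is smooth. The same argument applies to $E^u$. ∎

### 6.4. Algebraicity

The following connection is modeled on those of Kanai and of Benoist–Foulon–Labourie [BFL].

**Proposition 23.** *If $E^u$ and $E^s$ are smooth, then $f$ is algebraic.*

*Proof.* The conditional measures of $m$ on unstable leaves are given by the usual product of Jacobian ratios, so they are Lebesgue measure in the charts. The flat connection of the charts is thus the Levi-Civita connection of the leafwise metric determined by these measures and by the conformal structure of Lemma 19. In particular it is smooth on $M$. The same holds on stable leaves.

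Extend these connections to a connection $\nabla$ on $TM$ as follows. Put $\nabla X=0$. If $Y$ and $Z$ are sections of different bundles of the splitting, let $\nabla_YZ$ be the component of $[Y,Z]$ in the bundle of $Z$. Then $\nabla$ is smooth, preserves the splitting, and is invariant under $f$ and $\varphi$.

Let $S$ be a component of its torsion or curvature with respect to the splitting, of net covariant degrees $i$ in $E^u$ and $j$ in $E^s$. Let $\lambda^u>0>\lambda^s$ be the pointwise Lyapunov exponents of $f$. By invariance and recurrence, $i\lambda^u+j\lambda^s=0$ almost everywhere on $\{S\ne0\}$. The derivative of $S$ along $E^u$ has degrees $(i+1,j)$, so by the same reasoning it vanishes on this set. It also vanishes on the interior of the complement, hence everywhere. The derivative along $E^s$ vanishes likewise, and $\nabla_XS$ is the Lie derivative, which is zero. So torsion and curvature are parallel.

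On a holonomy bundle of $\nabla$, the standard horizontal fields and the vertical fields of the holonomy algebra now span a finite-dimensional Lie algebra. It has a basis of complete fields, since geodesics tangent to $E^u$, $E^s$ or $E^c$ are straight lines in the charts or orbits of $\varphi$. By Palais's theorem [Pa], all its elements are complete. Hence $\nabla$ is complete. ∎

*Proof of Theorem 1.* If the center is contracted, Theorem 2 gives all the assertions. If it is bounded, $\mathcal W^c$ is smooth by Theorem 3.

If $f$ is not accessible, then $\delta=0$ by Lemma 17, so the maps $h_{xy}$ are conformal by Lemma 18. Hence $\mathcal W^{cs}$ and $E^s=E^{cs}\cap\ker\alpha$ are smooth, and so are $\mathcal W^{cu}$ and $E^u$. Proposition 23 shows that $f$ is algebraic. This case does not use the hypothesis on line fields.

If $f$ is accessible, apply Proposition 22 and then Proposition 20 or 23. ∎

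## 7. Proofs of Corollary 4 and Theorem 5

*Proof of Corollary 4.* For $f$ close to $A$, the map $f$ is Anosov and dynamically coherent [HPS], and $Df|_{E^u}$ is a fiber bunched Hölder cocycle. By [KS2, Theorem 3.4 and Corollary 3.8], a two-dimensional cocycle of this kind with equal exponents either preserves a continuous conformal structure or virtually preserves a Hölder line field.

In the second case, projecting and taking iterates gives an invariant continuous field of finite sets of lines. It is holonomy invariant, so the number of lines is constant. At a fixed point, $Df^2|_{E^u}$ has no real eigenvalue, so there are at least three lines. A linear map of the plane that permutes three or more uniformly separated lines has bounded distortion. So in both cases $Df|_{E^u}$ is uniformly quasiconformal, and the same holds for $E^s$.

Theorem 2 now applies. Compose the smooth conjugacy it provides with a lift of the topological conjugacy between $f$ and $A$. The result is a topological conjugacy between hyperbolic affine maps of tori, and such a conjugacy is affine. Hence the conjugacy between $f$ and $A$ is a smooth diffeomorphism. ∎

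*Proof of Theorem 5.* Let $A_0=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with eigenvectors $U,S$ for the eigenvalues $\lambda>1$ and $\lambda^{-1}$. Let $\mathfrak n$ be the free three-step nilpotent Lie algebra generated by $\mathbb R^2$. It has the basis
$$U,\quad S,\quad X=[U,S],\quad U'=[X,U],\quad S'=[X,S].$$
The matrix $A_0$ extends to an automorphism with eigenvalues $\lambda,\lambda^{-1},1,\lambda,\lambda^{-1}$ on this basis.

Let $\mathfrak n_{\mathbb Z}$ be the Lie ring generated by $\mathbb Z^2$. By the Campbell–Hausdorff formula, $\Gamma=\exp(12\,\mathfrak n_{\mathbb Z})$ is a lattice, and it is invariant. We obtain an automorphism $F$ of $M=\Gamma\backslash\exp\mathfrak n$ that covers $A_0$ on the torus $\mathbb R^2/12\mathbb Z^2$. Regard the basis as left-invariant vector fields, and functions on this torus as functions on $M$.

For a smooth function $\psi$ on the torus put
$$w=(US\psi)X+(S\psi)U'+(U\psi)S',\qquad g(p)=p\exp w(p),\qquad f=g\circ F.$$
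The map $g$ is a translation on each fiber over the torus, so it is a volume-preserving diffeomorphism. Since $w$ takes values in an abelian ideal, $Dg(Y)=Y-[w,Y]+Yw$ for left-invariant $Y$. Thus $Dg$ fixes $X,U',S'$. Because $U$ and $S$ commute on functions of the torus,
$$Dg(U)=U+(U^2S\psi)X+(U^2\psi)S',\qquad Dg(S)=S+(US^2\psi)X+(S^2\psi)U'.$$

Define continuous functions
$$\sigma_1=\sum_{n\ge0}\lambda^{-n}(U^2S\psi)\circ A_0^{-n},\qquad\sigma_2=\sum_{n\ge0}\lambda^{-2n}(U^2\psi)\circ A_0^{-n},$$
$$\sigma_3=-\sum_{n\ge1}\lambda^{-n}(US^2\psi)\circ A_0^{n},\qquad\sigma_4=-\sum_{n\ge1}\lambda^{-2n}(S^2\psi)\circ A_0^{n}.$$
Substitution shows that $Df$ multiplies $U'$ and $U+\sigma_1X+\sigma_2S'$ by $\lambda$, multiplies $S'$ and $S+\sigma_3X+\sigma_4U'$ by $\lambda^{-1}$, and preserves $X$. So $f$ is partially hyperbolic and uniformly quasiconformal, with bounded center. Its weak bundles are
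$$E^{cu}=\langle X,\ U',\ U+\sigma_2S'\rangle,\qquad E^{cs}=\langle X,\ S',\ S+\sigma_4U'\rangle.$$
The series for $\sigma_2$ and $\sigma_4$ converge in $C^1$, and both bundles are involutive. Hence $f$ is dynamically coherent, and $f\in\mathcal Q$.

Now take $\psi=\varepsilon\cos(\pi x_1/6)$ with $\varepsilon\ne0$. Then $U^2\psi$ and $S^2\psi$ are nonzero multiples of $\psi$. So $\sigma_2$ and $\sigma_4$ have Fourier coefficients of order exactly $\lambda^{-2n}$ at frequencies of size comparable to $\lambda^n$. By the Riemann–Lebesgue lemma, neither function is $C^2$. Finally $f\to F$ in the $C^\infty$ topology as $\varepsilon\to0$. ∎
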